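\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Jsharp}{J^{\sharp}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title{The exact triangle for $\SO(3)$ instanton homology of webs, via K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $L\subset\R^{3}$ be a web, that is, a spatial trivalent graph.
Kronheimer and Mrowka \cite{KM-jsharp} used $\SO(3)$ instantons to
attach to $L$ a vector space $\Jsharp(L)$ over $\F=\Z/2$, and to attach
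a linear map to each singular cobordism, or foam. The main theorem of
their sequel \cite{KM-triangles} is a skein relation. Take webs
$L_{0}$, $L_{1}$, $L_{2}$ which coincide away from a ball and meet the
ball in an \textsf{I}, an \textsf{H}, and a crossing whose strands are
joined by a bar. Shrinking the middle edge of one to a point, and
letting it grow again in a new direction, traces out a foam from that
web to another.

\begin{theorem}[\cite{KM-triangles}]\label{thm:intro}
These foams induce an exact sequence
\[
 \cdots\longrightarrow\Jsharp(L_{2})\longrightarrow\Jsharp(L_{1})
 \longrightarrow\Jsharp(L_{0})\longrightarrow\Jsharp(L_{2})
 \longrightarrow\cdots .
\]
\end{theorem}

We give a simpler proof of this theorem in its general form, which
allows any closed oriented $3$-manifold and any strong marking
(Theorem~\ref{thm:main}).

The proof in \cite{KM-triangles} has a formal part and a local part.
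The formal part builds two chain-homotopies from an interval and a
pentagon of metrics, following \cite{OS,KMOS,KM-unknot}. We keep it,
along with the general analysis on which it rests. The simplification
is in the local part, which concerns two pieces $Z$ and $W$ that split
off from the composite cobordisms. In \cite{KM-triangles} these pieces
are recognized by plumbing M\"obius bands. The smallest moduli space on
$Z$ is found directly, but the one on $W$ is studied through its ends.
That requires identifying two further foams and their flat connections,
solving a gluing problem at each end, and perturbing generically, in
order to compute a degree mod~$2$.

Here one calculation replaces these steps. The pieces $Z$ and $W$ are
quotients, by a group of order $8$, of the one-point blow-ups of
$\C^{2}$ and $\CP^{1}\times\C$. For suitable K\"ahler metrics, each
carries just one relevant solution. It comes from a harmonic $2$-form,
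and it is regular without perturbation. If the two $(-1)$-curves in the
cover of $W$ have areas $1-t$ and $t$, then the limiting holonomy of
the solution is rotation through $\pi t$. So the map whose degree was
needed becomes the identity map of an interval. On each piece the
solution has two automorphisms, while its flat limit has four in the
case of $Z$ and two in the case of $W$. Exactness follows because $4/2$
is even and $2/2$ is odd.

Several ideas are borrowed. The eight-fold cover of $Z$, the use of a
vanishing theorem and a negative index to force reducibility, and the
evenness of $4/2$ all appear in \cite[Section~4]{KM-triangles}. The
smooth covers, with their reducible solutions, occur in Scaduto's proof
of Floer's surgery triangle \cite{Scaduto}. Culler, Daemi and Xie
\cite{CDX} use special metrics, of Gibbons--Hawking type, in their work
on surgery polygons. No result of \cite{KM-triangles}, and no other
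exact triangle, is assumed below.

\section{Review of the instanton theory}
\label{sec:review}

This section lists the foundations that we take as known.

\paragraph{Bifolds.}
A web in a $3$-manifold, or a foam in a $4$-manifold, is the singular
set of an orbifold called a \emph{bifold} \cite{KM-jsharp}. Each local
stabilizer is the group of diagonal matrices in some $\SO(m)$, and
points with $m=4$ are called \emph{tetrahedral}. A \emph{bifold
connection} is a connection $A$ in an orbifold $\SO(3)$ vector bundle
$E$ such that every stabilizer of order $2$ acts non-trivially on the
fiber. Its \emph{action} is $\kappa=-\frac14\int p_{1}(A)$. By a
\emph{solution} we mean an anti-self-dual bifold connection of finite
action, the equation being perturbed where a perturbation is present.

\paragraph{Instanton homology.}
Marking data $\mu$ consists of a subset $U_{\mu}$ and an $\SO(3)$
bundle on its non-singular part. A marked connection comes with an
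isomorphism to this bundle, taken up to gauge transformations of
determinant $1$. The marking is \emph{strong} if marked connections
have no non-trivial automorphisms. A strongly marked web $L\subset Y$
has a Floer complex $(C,D)$ over $\F$, with homology $J(Y,L;\mu)$.
Cobordisms that are products near the marking give chain maps, and
these are functorial on homology \cite[Section~3]{KM-jsharp}. The group
$\Jsharp(L)$ is the special case in which a suitably marked Hopf link
is added to $L$ near infinity in $S^{3}$.

\paragraph{Families of metrics.}
We consider metrics on a cobordism parametrized by an interval or a
polygon. Over the boundary the metrics may be \emph{broken}: the
collars of some disjoint hypersurfaces have been stretched to infinite
length. We use the following facts; see
\cite[Sections~2.5, 2.6 and 3]{KM-jsharp} and
\cite[Section~3]{KM-unknot}.

\begin{enumerate}
\item[(A)] On a closed bifold, the formal dimension of the moduli space
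is $8\kappa$ plus a constant depending only on the bifold.

\item[(B)] Holonomy perturbations, supported near the strongly marked
ends and necks, can be chosen face by face so that all parametrized
moduli spaces on strongly marked pieces are regular. The same holds
when the limit on another end is required to be one of finitely many
given flat connections.

\item[(C)] A sequence of solutions of fixed formal dimension has a
subsequence converging to a broken solution. This consists of solutions
on the pieces, trajectories on the ends and necks, and bubbles. Each
bubble accounts for at least one dimension, and so does each
non-constant trajectory on a strongly marked end or neck.

\item[(D)] In a one-dimensional parametrized moduli space, bubbling
occurs only at tetrahedral points, and the resulting ends come in
fours. Breaking at the boundary of the cobordism contributes $DH+HD$ to
the count of ends, where $H$ counts the zero-dimensional moduli spaces.
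A face broken along a strongly marked slice contributes the composite
of the maps defined by the two sides.
\end{enumerate}

\paragraph{Gluing.}
Let $S$ be a closed, connected $3$-dimensional bifold whose flat
connections $\rho$ have finite automorphism groups and are
non-degenerate in the Morse--Bott sense. A solution on an end modeled
on $S$ converges exponentially to some $\rho$ \cite{MMR,Taubes}. For a
connection $A$ with limit $\rho$, write $d_{0}(A)$ for the index of
\[
   \cD_{A}=-d_{A}^{*}\oplus d_{A}^{+}
\]
on sections decaying at a small exponential rate. This is the formal
dimension with the limit held fixed. With the limit free, the formal
dimension is $d(A)=d_{0}(A)+\dim H^{1}(S;\rho)$.

Suppose that $S$ cuts a cobordism into a piece $X'$, containing the
boundary and the marking, and a piece $Q$. Gluing connections $A'$ and
$A$ on these pieces gives formal dimension $d(A')+d_{0}(A)$. We need
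the gluing theorem in its unobstructed form, with each piece allowed to
carry a family of metrics.

\begin{enumerate}
\item[(E)] Let $A'$ be a regular point of a zero-dimensional
parametrized moduli space on $X'$ with free limit, and let $\rho$ be
its limit. Let $A$ be a regular point of a zero-dimensional
parametrized moduli space on $Q$ with fixed limit $\rho$. For each
large neck length, the solutions near $(A',A)$ are indexed by
$\Aut(\rho)/\Aut(A)$. As the length varies, they form that many ends of
a one-dimensional moduli space.
\end{enumerate}

See \cite[Chapter~4]{Donaldson} for isolated $\rho$ and
\cite{Mrowka,Taubes,Fukaya} for the Morse--Bott case. Our two necks are
finite quotients of $S^{3}$ and $S^{2}\times S^{1}$, so the analysis on
them is the invariant part of the usual one.

\section{Statement of the theorem}

Let $Y$ be a closed, connected, oriented $3$-manifold and $B\subset Y$
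a ball. Place four points on $\partial B$ at the vertices of a regular
tetrahedron. Each of the three ways to pair them determines a tree in
$B$: join the two points of each pair by a standard arc, and join the
two arcs by a middle edge along their common axis. Let $L_{2}$,
$L_{1}$, $L_{0}$ be webs which agree outside $B$ and meet $B$ in these
trees. Indices of webs are read mod~$3$.

The \emph{standard foam} from $L_{k+1}$ to $L_{k}$ is a product outside
the $4$-ball $I\times B$. Inside, it is the cone on its boundary, which
is a tetrahedral graph. Equivalently, it is a saddle with two
half-disks attached.

The two cyclic orders of the webs are mirror images, and we use the
order of \cite{KM-triangles}. To specify it, delete the middle edges
and half-disks and take branched double covers over $B$. The saddles
become $2$-handles, and the sphere formed by two consecutive handles is
to have square $-1$.

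\begin{theorem}\label{thm:main}
Let $\mu$ be strong marking data with $U_{\mu}$ disjoint from $B$. Then
the standard foams, marked by $I\times\mu$, induce an exact sequence
\[
 \cdots\to J(Y,L_{2};\mu)\to J(Y,L_{1};\mu)\to J(Y,L_{0};\mu)
 \to J(Y,L_{2};\mu)\to\cdots .
\]
\end{theorem}

Theorem~\ref{thm:intro} is the case of $S^{3}$ with the marked Hopf
link.

\section{Calculations for three model bifolds}
\label{sec:models}

Let $T=\R^{2}/\Z^{2}$ act on $\C^{2}$ by rotating the coordinates
$(z,w)$. Put
\[
   v_{0}=(1,0),\qquad v_{1}=(1,1),\qquad v_{2}=(0,1),\qquad
   v_{3}=(-1,0),
\]
and let $\tau_{k}=v_{k}/2\in T$. Thus $\tau_{k-1}\tau_{k}=\tau_{k+1}$.
These involutions and complex conjugation $c$ generate the group $G$ of
order $8$ consisting of the diagonal matrices in $\SO(4)$. Both $T$ and
$G$ act on
\begin{align*}
 \tilde Z&=\text{the blow-up of $\C^{2}$ at $(0,0)$},\\
 \tilde W&=\text{the blow-up of $\CP^{1}\times\C$ at $(0,0)$},\\
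 \tilde\Omega&=\R^{3}\times S^{1},
\end{align*}
where in the last case the action on $\CP^{1}\times S^{1}$ is extended
radially. The quotients by $G$ are bifolds $Z$, $W$, $\Omega$. The end
of $Z$ has cross-section $S=S^{3}/G$, and the other two have
cross-section $\Gamma=(\CP^{1}\times S^{1})/G$.

In $\tilde W$ there is a chain of curves $\Delta_{0},\dots,\Delta_{3}$,
with $\Delta_{k}$ fixed pointwise by $\tau_{k}$. The exceptional curve
is $\Delta_{1}$, and $\Delta_{0}$, $\Delta_{2}$, $\Delta_{3}$ are the
proper transforms of $z=0$, $w=0$ and $z=\infty$. The spheres
$\Delta_{1}$ and $\Delta_{2}$ have square $-1$ and form a basis for
$H_{2}(\tilde W)$. Their sum is the class of the fiber $\CP^{1}$. We
have $\tilde Z=\tilde W\setminus\Delta_{3}$, and both surfaces are
simply connected.

\begin{lemma}\label{lem:flat}
There is one flat bifold connection on $S$. It is non-degenerate and
has four automorphisms. The flat bifold connections on $\Gamma$ form a
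Morse--Bott family $\rho_{s}$, $0\le s\le1$. For $0<s<1$, the
connection $\rho_{s}$ has two automorphisms and its pull-back to
$\CP^{1}\times S^{1}$ is non-trivial.
\end{lemma}

\begin{proof}
A homomorphism $G\to\SO(3)$ has image of order at most $4$. Every
element other than $\pm1$ fixes a plane in $\C^{2}$, so for a bifold
connection the kernel must be $\{\pm1\}$. The image is the Klein
$4$-group. This group is its own centralizer, and its automorphisms are
all realized by conjugation. Non-degeneracy holds because
$H^{1}(S^{3})=0$.

The orbifold fundamental group of $\Gamma$ is the product of
$\langle\tau_{0}\rangle$ and an infinite dihedral group. The latter is
generated by $c$ and the translation $\gamma$ through half of $S^{1}$,
which covers $\tau_{2}$. A bifold representation sends $\tau_{0}$ to a
half-turn about some axis $\ell$, and sends $c$ and $\gamma c$ to
half-turns about axes perpendicular to $\ell$. So $\gamma$ is sent to a
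rotation about $\ell$, and the angle $\pi s\in[0,\pi]$ determines the
conjugacy class $\rho_{s}$. For $0<s<1$ the centralizer is generated by
the half-turn about $\ell$, and $\rho_{s}(\gamma^{2})\neq1$. For every
$s$, only the $\tau_{0}$-invariant line $\ell$ contributes to
cohomology. So $H^{1}(\Gamma;\rho_{s})$ is one-dimensional, and is
accounted for by varying the angle.
\end{proof}

The first part of this proof also shows that, at any tetrahedral point,
the element $-1$ of the stabilizer acts trivially on the fiber of a
bifold connection.

Next we choose metrics. On $\tilde Z$ use the K\"ahler form
$i\partial\bar\partial(r^{2}+\epsilon\,\lambda_{0}(r)\log r)$, where
$r^{2}=|z|^{2}+|w|^{2}$, the cut-off function $\lambda_{0}$ is $1$ near
$0$, and $\epsilon>0$ is small. It is Euclidean outside a compact set,
hence conformal to a metric with a cylindrical end. A K\"ahler form
that is Euclidean near a point can be \emph{blown up} there by
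inserting a small rescaled copy of this one. In conformal terms,
letting the area of the exceptional curve tend to zero stretches a neck
$S^{3}$ and splits off $\tilde Z$.

\begin{lemma}\label{lem:metrics}
There is a smooth family of $G$-invariant K\"ahler metrics on
$\tilde W$, with K\"ahler forms $\omega_{t}$ for $0<t<1$, such that:
\begin{enumerate}
\item outside a compact set they all equal one product metric with a
cylindrical end;
\item the curves $\Delta_{1}$ and $\Delta_{2}$ have areas $1-t$ and
$t$;
\item for $t$ near $1$ (respectively $0$), they are blow-ups of a fixed
form, with exceptional curve $\Delta_{1}$ (respectively $\Delta_{2}$).
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting $\Delta_{1}$ or $\Delta_{2}$ gives $\CP^{1}\times\C$, with
coordinates $(z,w)$ or $(z/w,w)$ respectively. Choose
rotation-invariant area forms $\alpha$ on $\CP^{1}$ and $\beta$ on
$\C$, Euclidean near the fixed points, with $\alpha$ of total area $1$
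and $\beta$ cylindrical near infinity. On the first surface take the
form $\alpha(z)+\beta(w)$.

Where $w\ne0$ we have $\alpha(z)-\alpha(z/w)=i\partial\bar\partial h$
for a smooth $T$-invariant function $h$. On the second surface take
\[
   \alpha(z/w)+i\partial\bar\partial(\lambda h)+\beta(w),
\]
where $\lambda(|w|)$ rises from $0$ near the origin to $1$ near
infinity. This form is positive on each fiber $\CP^{1}$, so it is
K\"ahler if $\beta$ was chosen large enough on the support of
$d\lambda$. It agrees with the first form near infinity.

Blowing up these two forms defines $\omega_{t}$ for $t$ near $1$ and
near $0$. K\"ahler forms are a convex set and areas are linear, so we
can fill in the family by interpolation. All the forms have local
potentials depending only on $|z|$ and $|w|$, so the metrics are
$G$-invariant and $c^{*}\omega_{t}=-\omega_{t}$.
\end{proof}

Give $\Omega$ any metric with the same cylindrical end as $W$. For
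$Q=Z$, $W$, $\Omega$, let $m_{Q}$ be the number of parameters in the
metric, and define $\kappa_{Q}$ by
\[
  (m_{Z},\kappa_{Z})=(0,\tfrac1{32}),\qquad
  (m_{W},\kappa_{W})=(1,\tfrac1{32}),\qquad
  (m_{\Omega},\kappa_{\Omega})=(0,0).
\]
The equations on these three bifolds are never perturbed.

\begin{proposition}\label{prop:models}
Let $Q$ be $Z$, $W$ or $\Omega$.
\begin{enumerate}
\item[(a)] Every solution on $Q$ has action at least $\kappa_{Q}$.
\item[(b)] Let $\rho$ be a flat connection on the cross-section, other
than $\rho_{0}$ and $\rho_{1}$. The parametrized moduli space with
action $\kappa_{Q}$ and limit $\rho$ is a single regular point, with
two automorphisms. For $Q=W$ and $\rho=\rho_{s}$, this point lies over
$t=s$.
\item[(c)] Every bifold connection on $Q$ with a flat limit has
$d_{0}=8(\kappa-\kappa_{Q})-m_{Q}$.
\end{enumerate}
\end{proposition}

The proof takes place on the smooth cover $\tilde Q$, and starts from a
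vanishing lemma. The splitting of the cokernel that it uses is standard
on K\"ahler surfaces \cite[Section~6.4]{DK}.

\begin{lemma}\label{lem:vanishing}
Let $A$ be the pull-back to $\tilde Q$ of a solution, assumed flat if
$Q=\Omega$. The cokernel of $\cD_{A}$ is spanned by the pairs $(\xi,0)$
and, if $Q=W$, the pairs $(0,\xi\omega_{t})$, where $\xi$ runs through
the parallel sections of $E$.
\end{lemma}

\begin{proof}
The cokernel consists of the pairs $(f,\phi)$ of a section and a
self-dual form, bounded in the cylindrical metric, with
$d_{A}f=d_{A}^{*}\phi$. Since $A$ is anti-self-dual, this gives
$d_{A}^{*}d_{A}f=0$. So $|f|^{2}$ is subharmonic, with Laplacian
$2|d_{A}f|^{2}$. A bounded subharmonic function on a manifold with a
cylindrical end is constant. Hence $f$ is parallel and $d_{A}\phi=0$.

On $\tilde\Omega$ we have $H^{2}(\tilde\Omega;E)=0$. The limit of
$\phi$ is given by a harmonic $2$-form on the cross-section, which must
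therefore vanish. So $\phi$ is an $L^{2}$ harmonic form, and it is zero
by Hodge theory \cite[Proposition~4.9]{APS}.

In the other two cases use the K\"ahler metric, and write
$\phi=g\omega+\psi+\bar\psi$ with $\psi$ of type $(2,0)$. Then
\[
    \partial_{A}g\wedge\omega+\bar\partial_{A}\psi=0.
\]
Applying $\bar\partial_{A}$ gives $d_{A}^{*}d_{A}g=0$. On $\tilde W$ it
follows as before that $g$ is parallel. On $\tilde Z$ the Euclidean
norm of $\phi$ is $O(r^{-2})$, so $g=0$ by the maximum principle. In
both cases $\psi$ is holomorphic, and it suffices to show that $\psi$
vanishes on an open set.

On a fiber $\CP^{1}\times\{w\}$ of $\tilde W$, the form $\psi$ is a
holomorphic section of $\mathcal O(-2)\otimes E_{\C}$. For large $|w|$
the curvature of $E$ is small, so this bundle is negative and the
section is zero.

On $\tilde Z$, write $\psi=u\,dz\wedge dw$ and restrict to a line on
which $w$ is a large constant. Removal of the singularity at infinity
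gives $|F_{A}|=O(r^{-4})$. In terms of the Laplacian $\nabla^{2}$ of
the line, we therefore have
\[
   \nabla^{2}\log|u|\ge -Mr^{-4},\qquad
   \nabla^{2}\log r=2|w|^{2}r^{-4},
\]
with $M$ independent of $w$. When $2|w|^{2}>M$, the function
$\log(r|u|)$ is subharmonic. Since $r|u|$ tends to zero at infinity,
$u$ vanishes on the line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
We regard bifold connections as $G$-equivariant connections on
$\tilde Q$, where the action is $\tilde\kappa=8\kappa$.

\emph{The lower bound.} There is nothing to prove for $\Omega$. For $Z$
and $W$ we use an elementary rule. If a half-turn of $S^{2}$ is lifted
to an involution of a complex line bundle $N$, then its signs at the
two poles differ exactly when $N$ has odd degree.

Apply this to the action of $\tau_{0}$ on the $(-1)$-eigenbundle $N$ of
$\tau_{1}$ in $E|_{\Delta_{1}}$. At the pole
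$\Delta_{0}\cap\Delta_{1}$, the element $\tau_{0}\tau_{1}$ is $-1$ on
the tangent space, so it is trivial on the fiber, and $\tau_{0}$ acts
on $N$ as $-1$. At the other pole $\tau_{0}$ itself is $-1$ on the
tangent space, so it acts on $N$ as $+1$. Hence $w_{2}(E)$ is non-zero
on $\Delta_{1}$. As $\tilde Q$ is simply connected, a solution cannot
be flat. Its limit extends as a flat connection over $B^{4}$ or
$B^{3}\times S^{1}$, so $4\tilde\kappa$ is an integer. Thus
$\tilde\kappa\ge1/4$, which is (a).

\emph{Minimal solutions are abelian.} Let $A$ have action $\kappa_{Q}$
and a limit as in (b). The index theorem \cite{APS,MMR} gives, on
$\tilde Q$,
\[
   \ind\cD_{A}=8\tilde\kappa-\tfrac32(\chi+\sign)
               -\tfrac12(h^{0}+h^{1}),
\]
where $h^{j}$ are the twisted Betti numbers of the cross-section. There
is no eta term, because an orientation-reversing isometry of the
cross-section preserves the limit. The values are as follows.
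\[
\begin{array}{c|cccc|c}
 &\tilde\kappa&\chi&\sign&h^{0}+h^{1}&\ind\cD_{A}\\ \hline
 \tilde Z&1/4&2&-1&3&-1\\
 \tilde W&1/4&3&-1&2&-2\\
 \tilde\Omega&0&0&0&2&-1
\end{array}
\]
The index is negative, so Lemma~\ref{lem:vanishing} shows that $E$ has
a parallel unit section $\xi$. This is unique up to sign because $A$ is
non-trivial. The cokernel now accounts for the whole index, so
$\ker\cD_{A}=0$.

\emph{Existence and uniqueness.} The bifolds $\Omega$ and $\Gamma$ have
the same orbifold fundamental group. So $\rho_{s}$ has a unique flat
extension to $\Omega$, with the same two automorphisms.

On $\tilde Z$ or $\tilde W$, fix the metric and write $E=\R\xi\oplus N$.
The Chern form $\eta$ of the line bundle $N$ is an $L^{2}$ harmonic
form with $\int\eta\wedge\eta=-1$. The space of $L^{2}$ harmonic
$2$-forms is the image of $H^{2}_{c}$ in $H^{2}$
\cite[Proposition~4.9]{APS}. This is a line on which the intersection
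form is negative, so the forms are anti-self-dual. Its integral
generator has square $-1$, and has degree $1$ on $\Delta_{1}$ and (for
$\tilde W$) degree $-1$ on $\Delta_{2}$. Since $\tilde Q$ is simply
connected, there is exactly one reducible anti-self-dual connection $A$
with $\tilde\kappa=1/4$. We choose the sign of $\xi$ so that $\eta$ is
this generator.

It remains to make $A$ equivariant. The form $\eta$ is preserved by
$G\cap T$ and reversed by $c$. So each element of $G$ has a lift
preserving $A$, unique up to a constant in $U(1)$. The lifts are linear
on $N$ for elements of $T$; the others are antilinear and reverse
$\xi$. An action of $G$ can therefore be specified by giving it on the
fiber at the fixed point $\Delta_{0}\cap\Delta_{1}$. There the bifold
condition forces $\tau_{0}$ and $\tau_{1}$ to act on $N$ as $-1$, and
$c$ acts as a reflection. This action is unique up to conjugacy, and
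its centralizer in $U(1)$ is $\{\pm1\}$.

The bifold condition then holds everywhere. It is automatic for the
elements that reverse $\xi$. Since $N$ has odd degree on each compact
$\Delta_{k}$, the rule above shows successively that each
$\tau_{k+1}=\tau_{k-1}\tau_{k}$ acts on $N$ as $-1$ along
$\Delta_{k+1}$.

\emph{The limit on $W$.} The form $\eta$ decays exponentially, so it
defines a compactly supported class, dual to some
$x\Delta_{1}+y\Delta_{2}$. Its degree on $\Delta_{1}$ gives $y-x=1$.
Anti-self-duality gives $\eta\wedge\omega_{t}=0$, and so
$x(1-t)+yt=0$. Hence $x=-t$ and $y=1-t$. Writing $\dot\omega_{t}$ for
the derivative in $t$, we obtain
\begin{equation}\label{eq:periods}
   \int_{\Delta_{0}}\eta=-t,\qquad\qquad
   \int_{\tilde W}\eta\wedge\dot\omega_{t}=1 .
\end{equation}
The involution $\tau_{2}=\tau_{0}\tau_{1}$ rotates the plane
$\Delta_{0}$ through $\pi$ and acts on $N$ as $+1$ at its center. So
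the angle by which $\gamma$ acts in the limit is, up to sign, $2\pi$
times the integral of $\eta$ over half of $\Delta_{0}$. This is
$\pi t$, so the limit is $\rho_{t}$.

\emph{Regularity.} On the quotient we keep only the $G$-invariant parts
of the kernel and cokernel. Since $c$ reverses $\xi$, the operator
$\cD_{A}$ is invertible on $Z$ and on $\Omega$. On $W$ it is injective,
with cokernel spanned by $(0,\xi\omega_{t})$. The self-dual part of the
$(1,1)$-form $F_{A}$ is
$(F_{A}\wedge\omega_{t}/\omega_{t}^{2})\,\omega_{t}$. Its derivative in
$t$, with $A$ held fixed, pairs with $\xi\omega_{t}$ to give a non-zero
multiple of the second integral in \eqref{eq:periods}. So the
parametrized linearization is invertible. This proves (b).

For (c), close up $Q$ with a flat connection on $B^{4}/G$ or on
$\Omega$. The index on the added piece and $\dim H^{1}$ of the
cross-section do not depend on the limit, by Lemma~\ref{lem:flat} and
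continuity. So (A) shows that $d_{0}-8\kappa$ is constant, and (b)
gives its value.
\end{proof}

\section{Topology of the cobordisms}

Write $Y_{k}$ for the bifold $(Y,L_{k})$, so that $Y_{3}=Y_{0}$. For
$3\ge i>j\ge0$, write $X_{ij}$ for the composite of the standard
cobordisms from $Y_{i}$ to $Y_{j}$.

\begin{lemma}\label{lem:topology}
There are copies $Z_{1}\subset X_{20}$ and $Z_{2}\subset X_{31}$ of
$Z$, with boundaries $S_{1}$ and $S_{2}$, and a copy of $W$ in
$X_{30}$, with boundary $\Gamma$. All lie in $I\times B$, and they have
the following properties.
\begin{enumerate}
\item The pieces $Z_{1}$ and $Z_{2}$ lie in $W$, as neighborhoods of
the images of $\Delta_{1}$ and $\Delta_{2}$.
\item Consecutive members of the cyclic list $Y_{1}$, $Y_{2}$, $S_{1}$,
$\Gamma$, $S_{2}$ are disjoint.
\item Replacing $W$ by $\Omega$ turns $X_{30}$ into $I\times Y_{0}$.
\end{enumerate}
\end{lemma}

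\begin{proof}
We describe torus actions by their orbit spaces, as in \cite{OR}. Take
a rectangle $R$ whose top is divided into segments labeled
$i,\dots,j$. In $R\times T$, collapse the circles of direction $v_{k}$
over the segment $k$, and all of $T$ over each division point. The
result is a $4$-manifold with corners. The group $G$ acts on it, with
$c$ acting as $-1$ on $T$.

Over a vertical line ending on the segment $k$ lies a solid torus with
meridian $v_{k}$. Dividing by $G\cap T$ gives a solid torus with the
same slope and a singular core. Dividing further by $c$ gives a ball
containing the rational tangle of that slope, and the core becomes an
edge joining the two strands. This is $(B,L_{k})$. If $i=j+1$, the
$4$-manifold is a bidisk in $\C^{2}$, and its quotient is the cone that
defines the standard foam. Placing rectangles side by side, we see that
in general the quotient is the part of $X_{ij}$ in $I\times B$.

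The manifolds $\tilde Z$, $\tilde W$ and $\tilde\Omega$ are built in
the same way from their orbit spaces, whose edges have labels
$(2,1,0)$, $(3,2,1,0)$ and $(0)$ respectively. The labels $(3,2,1)$
also give $\tilde Z$, by the automorphism $v_{k}\mapsto v_{k+1}$ of
$T$. Our choice of cyclic order says that the orientations are the
complex ones.

In the rectangle for $X_{30}$, chords from segment $2$ to segment $0$,
from $3$ to $1$, and from $3$ to $0$ therefore cut off $Z_{1}$, $Z_{2}$
and $W$. The slices $Y_{1}$ and $Y_{2}$ lie over chords from segments
$1$ and $2$ to the bottom. These five chords can be drawn so that the
first two assertions hold. Finally, since $v_{3}=-v_{0}$, replacing $W$
by $\Omega$ leaves a rectangle with a single top segment. This is the
product cobordism.
\end{proof}

\section{The chain-homotopies}

One lemma handles every face over which a model bifold splits off.

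\begin{lemma}\label{lem:faces}
Consider an open face of codimension one in a family of metrics, over
which the cobordism is broken into a marked piece $X'$ and a model $Q$.
Suppose that the face is the product of an $m$-dimensional family on
$X'$ and the chosen family on $Q$. Then the zero-dimensional moduli
spaces have no ends over this face. The ends of the one-dimensional
moduli spaces over it arise from the points of the zero-dimensional
moduli spaces on $X'$ with free limit. Each such point gives two ends
if $Q=Z$, and one end if $Q=W$ or $\Omega$.
\end{lemma}

\begin{proof}
The whole family has dimension $m+m_{Q}+1$. So a solution in a
parametrized moduli space of dimension at most one has formal dimension
at most $-m-m_{Q}$. Take a broken limit of such solutions. Let $A'$ be
its part on $X'$, and let $\kappa$ be the total action on $Q$ and the
neck, including bubbles and trajectories. By (C) and
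Proposition~\ref{prop:models}(c),
\begin{equation}\label{eq:count}
   \bigl(d(A')+m\bigr)+8(\kappa-\kappa_{Q})+e\le0,
\end{equation}
where $e$ counts the remaining bubbles and trajectories. The inequality
is strict if the moduli space is zero-dimensional.

All three terms are non-negative, by (B) and
Proposition~\ref{prop:models}(a). So the moduli space is
one-dimensional and all three vanish. Thus there are no bubbles or
trajectories, the solution $A'$ lies in a zero-dimensional moduli
space, and the solution on $Q$ has action $\kappa_{Q}$.

On $\Gamma$, fixing the limit lowers the dimension by one. So by (B),
no such $A'$ has limit $\rho_{0}$ or $\rho_{1}$.
Proposition~\ref{prop:models}(b) then supplies exactly one matching
solution on $Q$. By (E) the pair gives $|\Aut(\rho)|/2$ ends, and
Lemma~\ref{lem:flat} evaluates this number.
\end{proof}

Let $(C_{k},D)$ be the Floer complex of $Y_{k}$, with $C_{3}=C_{0}$,
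and let $F:C_{k+1}\to C_{k}$ be the chain maps of the standard foams.
Give $Z_{1}$ and $Z_{2}$ the model metrics that they acquire from
$\omega_{t}$ as $t\to1$ and $t\to0$.

On $X_{20}$, choose an interval of metrics running from one broken
along $Y_{1}$ to one in which $Z_{1}$ has split off. Do the same on
$X_{31}$, using $Y_{2}$ and $Z_{2}$. Counting points in the
zero-dimensional moduli spaces defines maps $H:C_{2}\to C_{0}$ and
$H:C_{3}\to C_{1}$. By Lemma~\ref{lem:faces}, the one-dimensional
moduli spaces have an even number of ends over the second endpoint. So
(D) gives
\begin{equation}\label{eq:first}
    DH+HD=FF .
\end{equation}

Now fix a metric and a generic perturbation on $X'=X_{30}\setminus W$,
with a cylindrical end along $\Gamma$. Let $U:C_{3}\to C_{0}$ count the
points of the zero-dimensional moduli spaces on $X'$ with free limit.

\begin{proposition}\label{prop:second}
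Both $FH+HF$ and the chain map of the product cobordism
$I\times Y_{0}$ are chain-homotopic to $U$.
\end{proposition}

\begin{proof}
The product cobordism is $X'\cup\Omega$. Join the product metric to the
one in which $\Omega$ has split off. By Lemma~\ref{lem:faces} the
broken endpoint contributes $U$, which proves the second claim.

For the first, take a pentagon whose edges are labeled $Y_{1}$,
$Y_{2}$, $S_{1}$, $\Gamma$, $S_{2}$. Over each edge we put metrics on
$X_{30}$ broken along the corresponding hypersurface. On the edges
$Y_{1}$ and $Y_{2}$, use the data that define $F$ and $H$. On the edge
$\Gamma$, use the fixed data on $X'$ and the conformal classes of
$\omega_{t}$ on $W$. By Lemma~\ref{lem:metrics}, these break further
along $S_{1}$ and $S_{2}$ at the two endpoints. On the edge $S_{k}$,
keep the model metric on $Z_{k}$, and on its complement join the two
metrics already given at the vertices. Extend the family inwards, first
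by making the necks finite and then by convexity of the space of
metrics.

Moduli spaces of dimension at most one over the pentagon have negative
formal dimension on each fiber. We check that they have no limits over
the vertices. At the three vertices away from the edge $\Gamma$, every
piece is either strongly marked or a copy of $Z$. Each has non-negative
formal dimension, so no limit exists.

At a vertex of the edge $\Gamma$, the piece $W$ has broken into a copy
of $Z$ and a punctured copy of $(\CP^{1}\times\C)/G$. The first carries
action at least $1/32$, so the terms of \eqref{eq:count} for $Q=W$ must
again vanish. Thus the solution on the second piece is flat, and its
limit is $\rho_{s}$ with $0<s<1$. But the cover of that piece is simply
connected, while the pull-back of $\rho_{s}$ is non-trivial. So there
is no limit here either.

The zero-dimensional moduli spaces over the pentagon are therefore
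finite, and define a map $K:C_{3}\to C_{0}$. The same arguments show
that those over the open edges are finite. Now count the ends of the
one-dimensional moduli spaces. The edges $Y_{1}$ and $Y_{2}$ contribute
$FH$ and $HF$. By Lemma~\ref{lem:faces}, the edges $S_{1}$ and $S_{2}$
contribute even numbers and the edge $\Gamma$ contributes $U$. With (D)
we obtain
\[
    DK+KD+FH+HF=U. \qedhere
\]
\end{proof}

\section{Proof of exactness}

By \eqref{eq:first}, consecutive maps in Theorem~\ref{thm:main} have
composite zero. By Proposition~\ref{prop:second}, the map $FH+HF$
induces the identity on $J(Y,L_{0};\mu)$.

Let $x\in C_{3}=C_{0}$ be a cycle whose image in $C_{2}$ is a boundary,
say $Fx=Db$. Put $y=Hx+Fb\in C_{1}$. Equation \eqref{eq:first} gives
$Dy=FFx+FDb=0$, and also
\[
   Fy=FHx+(DH+HD)b=(FH+HF)x+DHb .
\]
So $Fy$ is homologous to $x$, and the sequence is exact at
$J(Y,L_{0};\mu)$. The hypotheses are unchanged by a cyclic relabeling
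of the three webs, so it is exact at the other two places as well. This
proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:intro}.\qed

\end{document}
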